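\documentclass[10pt,conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathbb K}
\renewcommand{\P}{\mathbb P}
\renewcommand{\S}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\y}{\mathbf y}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cpy}{\mathrm{copy}}
\newcommand{\samp}{\mathrm{samp}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rv}{\mathrm{RE}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\finstoch}{\mathbf{FinStoch}}
\newcommand{\borelstoch}{\mathbf{BorelStoch}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title{Strong Sheaves and the Characterization of Categories of Sample Spaces}
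\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stein showed that the sample spaces of a Markov category with conditionals satisfy Simpson's axioms for independent pullbacks. He asked which categories arise in this way, and conjectured that the Markov category embeds into a Kleisli category of probability sheaves.

We prove a converse to his theorem. A category with independent pullbacks arises in this way exactly when it has a terminal object, its spans factor through jointly monic spans, and its independent squares are pushouts. As applications, we realize free probability in a Markov category with conditionals, and embed $\borelstoch$ into a representable Markov category with conditionals and Kolmogorov products of every size. We then settle the conjecture. It is false in general, and the canonical functor is an embedding exactly when states separate morphisms. The Kleisli category has conditionals only in the trivial case, and some Markov categories with conditionals embed into no representable one with conditionals.
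\end{abstract}

\section{Introduction}

Probability theory can be organized around channels, which compose in a Markov category \cite{fritz}, or around random variables on an extensible sample space. Simpson formalized the second view using atomic sheaves on a category with \emph{independent pullbacks} \cite{simpson17,simpson}. Stein \cite{stein} connected the two. To a Markov category $\C$ with conditionals he associated a category $\S(\C)$ of sample spaces, inside a dagger category $\P(\C)$ of probability spaces, and he proved that $\S(\C)$ satisfies Simpson's axioms.

Stein's paper ends with a question and a conjecture. The question is how to characterize the categories $\S(\C)$ and $\P(\C)$ abstractly. The conjecture is that the monad $\M$ on probability sheaves which allocates fresh random variables has a Markov category as its Kleisli category, and that $\C$ embeds into it, possibly at the cost of conditionals. This paper resolves both. Specifically,
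\begin{enumerate}
\item we characterize the categories $\S(\C)$ and $\P(\C)$ (Theorem~\ref{thm:main}). We also weaken the hypothesis on $\C$ to the existence of Bayesian inverses, which is necessary among causal Markov categories;
\item we obtain new Markov categories with conditionals from von Neumann algebras (Theorem~\ref{thm:vn}). One of them is representable, contains $\borelstoch$ and has all Kolmogorov products. Fritz and Rischel asked for an interesting causal example with all Kolmogorov products \cite[Problem~6.7]{fr}, and Moss and Staton gave one \cite{ms}. Ours has the stronger property of having all conditionals;
\item we show that the Kleisli category of $\M$ is a positive, representable Markov category, refute the embedding conjecture, and give exact criteria for embeddability (Example~\ref{ex:false} and Theorem~\ref{thm:embed});
\item we show that $\M$ loses conditionals in every nontrivial case, and that in general no representable Markov category can retain them (Theorems~\ref{thm:never} and~\ref{thm:nogo}).
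\end{enumerate}

Our development draws on three lines of earlier work.

\paragraph{Dagger categories of relations}
Di Meglio, Heunen, Lemay, Perrone and Stein \cite{dagger} proved that dilatory dagger categories are equivalent to epi-regular independence categories, and that $\P(\C)$ is dilatory when $\C$ has conditionals. Di Meglio, Kamsma and Rosick\'y \cite{dkr} extended the equivalence to the weakly stable independence relations of model theory. The equivalence of (c) and (d) in Theorem~\ref{thm:main} is a variant of these results. They produce a dagger category from an independence structure. The new step here is to produce a Markov category with conditionals.

\paragraph{The allocation monad}
The monad $\M$ is due to Simpson \cite{simpson17}. Li, Doenges and Azevedo de Amorim \cite{li} define it as a strong monad for any category with independent pullbacks and a terminal object, and show that its values are atomic sheaves. See also \cite{ho} for the use of probability sheaves in program semantics. We repeat the construction because we need its formulas, and claim no novelty for it.

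\paragraph{Strong nominal sets}
Name generation has conditionals on strong nominal sets \cite{stein}, but not on all nominal sets \cite[Proposition~25.21]{thesis}. Stein observed that the strong ones are the coproducts of representables, and defined their conditionals one orbit at a time. Our construction carries this idea over to an arbitrary category of sample spaces.

\section{Sample Spaces and Their Axioms}\label{sec:axioms}

\noindent We treat each given category as small, enlarging the universe if necessary. Size matters only in Theorem~\ref{thm:vn}.

\subsection{Recap: Markov Categories}

\noindent We follow \cite{fritz,stein} and write $\pair{f,g}=(f\otimes g)\circ\cpy$. A \emph{state} is a morphism out of the unit $I$. We write $f=_p g$ if $\pair{\id,f}p=\pair{\id,g}p$. A morphism $f$ is \emph{deterministic} if $\cpy\circ f=\pair{f,f}$, and \emph{$p$-almost surely deterministic} if this holds up to $=_p$. A Markov category
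\begin{itemize}
\item \emph{has conditionals} if for every $f:A\to X\otimes Y$ there is $c:A\otimes X\to Y$ with $f=\pair{\pi_2,c}\circ\pair{\id,\pi_1f}$;
\item \emph{has Bayesian inverses} if for every $p:I\to X$ and $f:X\to Y$ there is $f^\dagger$ with $\pair{\id,f}p=\pair{f^\dagger,\id}fp$. This is equivalent to having conditionals for $A=I$;
\item is \emph{positive} if every $f:A\to X\otimes Y$ with $\pi_1f$ deterministic equals $\pair{\pi_1f,\pi_2f}$;
\item is \emph{representable} if each $X$ has a morphism $\samp:PX\to X$ such that every $f:A\to X$ is $\samp\circ f^\sharp$ for a unique deterministic $f^\sharp$. It is \emph{a.s.-compatibly} representable if moreover $f=_pg$ implies $f^\sharp=_pg^\sharp$ \cite{rep}.
\end{itemize}
Conditionals imply the axiom of \emph{causality} \cite{fritz}, and causality implies positivity \cite{dilations}. From causality we need only the consequence
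\begin{equation}\label{eq:causal}
f=_{gp}f'\quad\Longrightarrow\quad fg=_pf'g .
\end{equation}
A \emph{Markov functor} is a strong symmetric monoidal functor that preserves copying. An \emph{embedding} is a faithful Markov functor.

The objects of $\P(\C)$ are pairs $(\Omega,p_\Omega)$ of an object and a state. Its morphisms, called \emph{channels}, are the state-preserving morphisms up to almost sure equality. The subcategory $\S(\C)$ consists of the almost surely deterministic channels, called \emph{maps}. Consider a commuting square
\[
f:\Omega\to X,\quad g:\Omega\to Y,\quad u:X\to Z,\quad v:Y\to Z
\]
in $\S(\C)$. It is \emph{independent} if $\pair{f,uf,g}p_\Omega=\pair{\phi,\id,\psi}p_Z$ for some morphisms $\phi,\psi$ of $\C$.

\subsection{Recap: Independent Pullbacks and Dilators}

\noindent Let $\S$ be a category with a class of commuting squares, called independent. For such a square we say that the span $(f,g)$ is \emph{independent over} the cospan $(u,v)$. It is an \emph{independent pullback} if every span independent over $(u,v)$ factors through it uniquely. Simpson's axioms \cite{simpson} are:
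\begin{itemize}
\item[] \textbf{(IP1)} $(f,uf)$ is independent over $(u,\id)$.
\item[] \textbf{(IP2)} If $(f,g)$ is independent over $(u,v)$, then $(g,f)$ is independent over $(v,u)$.
\item[] \textbf{(IP3)} If $(f,g)$ is independent over $(u,v)$, and $(f',u)$ over $(u',v')$, then $(f'f,g)$ is independent over $(u',v'v)$.
\item[] \textbf{(IP4)} For two commuting squares pasted as in (IP3), if the composite is independent and the second is an independent pullback, then the first is independent.
\item[] \textbf{(IP5)} Every cospan has an independent pullback.
\end{itemize}
\emph{Descent} says that a commuting square $(f,g)$ is independent whenever some $(fh,gh)$ is. Stein's theorem states that $\S(\C)$ satisfies (IP1)--(IP5) and descent if $\C$ has conditionals.

In a dagger category, $f$ is a \emph{co-isometry} if $ff^\dagger=\id$. A \emph{dilation} of $\phi$ is a span of co-isometries $(f,g)$ with $gf^\dagger=\phi$. A \emph{dilator} is a dilation through which every other one factors by a unique co-isometry. The category is \emph{dilatory} if every morphism has a dilator \cite{dagger}. A commuting square of co-isometries is \emph{dagger independent} if $gf^\dagger=v^\dagger u$.

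\subsection{The Characterization}

\begin{definition}
A \emph{sample category} is a category $\S$ with a class of commuting squares that satisfies (IP1), (IP2), (IP3), (IP5) and the following axioms.
\begin{itemize}
\item[] \textbf{(S1)} There is a terminal object $1$.
\item[] \textbf{(S2)} Every span has the form $(r_1e,r_2e)$ with $(r_1,r_2)$ jointly monic.
\item[] \textbf{(S3)} Independent squares are pushouts.
\end{itemize}
\end{definition}

\noindent Equivalences out of $\S$ will always be required to preserve and reflect independence.

\begin{theorem}\label{thm:main}
For a category $\S$ with a class of commuting squares, the following are equivalent.
\begin{enumerate}
\item[(a)] $\S\simeq\S(\C)$ for a Markov category $\C$ with conditionals.
\item[(b)] $\S\simeq\S(\C)$ for a Markov category $\C$ with Bayesian inverses.
\item[(c)] $\S$ is equivalent to the category of co-isometries, with dagger independence, of a dilatory dagger category that has a terminal object.
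\item[(d)] $\S$ is a sample category.
\end{enumerate}
Furthermore, a dagger category is dagger equivalent to $\P(\C)$ for some $\C$ with conditionals if and only if it is dilatory and has a terminal object.
\end{theorem}

\noindent By Stein's theorem, (IP4) and descent therefore hold in every sample category. The implication (a)$\Rightarrow$(b) is trivial, and the main implication (d)$\Rightarrow$(a) is proved in Section~\ref{sec:strong}. The other two are the following propositions. They adapt arguments of \cite{stein,dagger}, and are proved in Section~\ref{app:proofs}.

\begin{proposition}\label{prop:bc}
If $\C$ has Bayesian inverses, then $\P(\C)$ is a dilatory dagger category with a terminal object. Its co-isometries are the maps, and a square of maps is independent if and only if it is dagger independent.
\end{proposition}

\begin{proposition}\label{prop:cd}
The co-isometries of a dilatory dagger category with a terminal object form a sample category.
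\end{proposition}

\noindent The hypothesis in (b) is optimal in the following sense. Suppose that $\C$ is causal, so that $\S(\C)$ is defined, and that $\S(\C)$ satisfies (IP1). Given a state $r$ of $X\otimes Y$, apply (IP1) to the span $(\id,\pi_1)$ on $(X\otimes Y,r)$. Marginalizing the resulting equation gives $r=\pair{\id,\pi_2\phi}\pi_1r$. Hence $\C$ has Bayesian inverses.

\section{Examples}\label{sec:examples}

\begin{example}[The new axioms are needed]
Each of the following satisfies (IP1)--(IP5) and exactly two of (S1)--(S3).
\begin{enumerate}
\item A nontrivial group, with all commuting squares independent, fails (S1).
\item The opposite of the category of finite sets of even size and injections, with pullbacks of injections as independent squares, fails (S2). Indeed, two subsets with a union of size three never exhaust an even set, so their inclusions are not jointly epic.
\item The poset $0<1$, with all squares independent, fails (S3).
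\end{enumerate}
\end{example}

\begin{example}[Bayesian inverses without conditionals]
Take compact Hausdorff spaces and weakly continuous kernels with finitely supported values. A Bayesian inverse is prescribed at finitely many points, and it extends by a partition of unity. The kernel $[0,1]\to2\times2$ given by
\[
t\mapsto(1-t)\,\delta_{00}+t\sin^2(1/t)\,\delta_{10}+t\cos^2(1/t)\,\delta_{11}
\]
has no continuous conditional.
\end{example}

\noindent Theorem~\ref{thm:main} also produces Markov categories from independence structures which do not visibly come from one. Let $\mathbf{vN}$ be the category of von Neumann algebras with a faithful normal tracial state $\tau$, and trace-preserving normal unital $*$-homomorphisms. These are embeddings, and we write $E_C$ for the conditional expectation onto a subalgebra $C$. A square $C\subseteq A,B\subseteq D$ is independent in $\mathbf{vN}$ if $A$ and $B$ are free with amalgamation over $C$ \cite{vdn}. In the full subcategory $\mathbf{cvN}$ of commutative algebras we instead use classical conditional independence, $E_C(ab)=E_C(a)E_C(b)$.

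Recall that a \emph{Kolmogorov product} of a family $(X_j)$ is a limit of the finite tensor products of its members which has deterministic projections and is preserved by every functor $Y\otimes-$ \cite{fr}.

\begin{theorem}\label{thm:vn}
Let $\K$ be $\mathbf{vN}$ or $\mathbf{cvN}$. There is a locally small Markov category $\C_\K$ which has conditionals and Kolmogorov products of all small families, and satisfies $\S(\C_\K)\simeq\K^\op$. The category $\C_{\mathbf{cvN}}$ is a.s.-compatibly representable, and $\borelstoch$ embeds into it.
\end{theorem}

\noindent The proof is in Section~\ref{app:vn}. In particular, freeness with amalgamation is the conditional independence of an ordinary Markov category, in which every object can be copied.

\section{The Markov Category of Strong Sheaves}\label{sec:strong}

\noindent In this section $\S$ is a sample category. We write $x\cdot h$ for the action of a morphism on an element of a presheaf $P$, and $\y X$ for representable presheaves. Given $h:\Gamma\to\Omega$, an element $x\in P(\Gamma)$ is \emph{$h$-invariant} if $h\rho=h\rho'$ implies $x\cdot\rho=x\cdot\rho'$. The presheaf is an (atomic) \emph{sheaf} if every such $x$ is $x_0\cdot h$ for a unique $x_0$. In particular, sheaves are \emph{separated}: the action of each $h$ is injective.

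\subsection{Laws and Generic Elements}

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $(f,g)$ is independent over $(u,v)$, so is $(fh,gh)$. Independent pullbacks are jointly monic.
\item Every morphism is epic, and representables are sheaves.
\item If $(p,p)$ is independent over $(h,h)$, then $h$ is invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Paste the square $(h,gh)$ over $(g,\id)$ with the given one. Joint monicity then follows from uniqueness of factorizations.

(2) The square $(f,f)$ over $(\id,\id)$ is independent, hence a pushout, so $f$ is epic. Let $x\in\y X(\Gamma)$ be $h$-invariant, and choose $(p,q)$ independent over $(h,h)$. Then $xp=xq$, so $x$ factors uniquely through $h$ by (S3).

(3) By (S3), the epimorphism $h$ has a left inverse.
\end{proof}

\begin{definition}
Two elements $x,x'$ of a presheaf \emph{have the same law} if $x\cdot k=x'\cdot k'$ for some span $(k,k')$. An element $a$ is \emph{generic} if $a\cdot k=a\cdot k'$ implies $k=k'$. A sheaf is \emph{strong} if every law contains a generic element. A choice of one generic element in each law is a \emph{basis}.
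\end{definition}

\noindent Having the same law is an equivalence relation by (IP5). It corresponds to atomic equivalence in \cite{simpson}, and to equality of Galois types in \cite{dkr}.

\begin{lemma}\label{lem:generic}
If $a$ is a generic element of a sheaf, then every element with the same law is $a\cdot e$ for a unique $e$. The strong sheaves are the presheaf coproducts of representables, and they are closed under finite products.
\end{lemma}
\begin{proof}
Suppose $x\cdot k=a\cdot k'$. If $k\rho=k\rho'$, then $a\cdot k'\rho=a\cdot k'\rho'$, so $k'\rho=k'\rho'$. Thus $k'$ is a $k$-invariant element of a representable, and $k'=ek$ by Lemma~\ref{lem:basic}. Separation gives $x=a\cdot e$, and $e$ is unique because $a$ is generic. A basis therefore exhibits a strong sheaf as a coproduct of representables. Conversely, such a coproduct is a sheaf with the identities as a basis.

The terminal sheaf is $\y1$. An element of a product of two strong sheaves has the form $(a\cdot f,b\cdot g)$ with $a,b$ generic. Factor $(f,g)=(r_1e,r_2e)$ by (S2). Then $(a\cdot r_1,b\cdot r_2)$ is generic and has the same law.
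\end{proof}

\noindent By the Yoneda lemma, a morphism out of a strong sheaf is specified by arbitrary values on a basis.

\subsection{The Allocation Monad}

\noindent Let $\M P(\Omega)$ be the set of laws of $\y\Omega\times P$. This is the colimit which defines the monad in \cite{simpson17,stein,li}. Its elements are classes $[\pi,x]$ with $\pi:\Gamma\to\Omega$ and $x\in P(\Gamma)$, subject to $[\pi,x]=[\pi k,x\cdot k]$. For $h:\Omega'\to\Omega$, define
\[
[\pi,x]\cdot h=[\pi',x\cdot h'],\qquad h_![\rho,y]=[h\rho,y],
\]
where $(h',\pi')$ is any span independent over $(\pi,h)$. This choice is irrelevant, because all such spans factor through the independent pullback. The representative is irrelevant too: to treat $(\pi k,x\cdot k)$, paste on an independent square over $(k,h')$. The action is functorial by (IP1) and (IP3). We have
\begin{equation}\label{eq:push}
h_!(m\cdot h)=m,\qquad (u_!m)\cdot v=g_!(m\cdot f)
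\end{equation}
whenever $(f,g)$ is independent over $(u,v)$. For the first equation, $[h\pi',x\cdot h']=[\pi h',x\cdot h']=[\pi,x]$. For the second, choose $(f',\pi')$ independent over $(\pi,f)$. By pasting, both sides at $m=[\pi,x]$ equal $[g\pi',x\cdot f']$.

\begin{proposition}\label{prop:monad}
$\M$ is a commutative affine monad on sheaves. Hence its Kleisli category $\Kl(\S)$ is a Markov category.
\end{proposition}
\begin{proof}
The presheaf $\M P$ is separated by \eqref{eq:push}. If $m$ is $h$-invariant and $(p,q)$ is independent over $(h,h)$, then
\[
(h_!m)\cdot h=q_!(m\cdot p)=q_!(m\cdot q)=m .
\]
So $\M P$ is a sheaf. Define the unit, the Kleisli extension of $\phi:P\to\M Q$, and the strength by
\begin{gather*}
\eta(x)=[\id,x],\qquad \phi^*[\pi,x]=\pi_!\phi(x),\\
\st(x,[\pi,y])=[\pi,(x\cdot\pi,y)].
\end{gather*}
The unit is natural by (IP1) and (IP2). The extension is well defined and natural by the two equations \eqref{eq:push}. The monad laws hold because $[\pi,x]=\pi_!\eta(x)$ and $\phi^*$ commutes with each $\pi_!$. The strength laws hold on representatives.

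One of the two double strengths is
\begin{equation}\label{eq:nabla}
\nabla([\pi,x],n)=\pi_!\,\st(x,n\cdot\pi).
\end{equation}
For $n=[\rho,y]$ this equals $[\pi f,(x\cdot f,y\cdot g)]$, where $(f,g)$ is independent over $(\pi,\rho)$. The expression is symmetric by (IP2), so $\M$ is commutative. It is affine since $[\pi,*]=[\id,*]$. The last claim is \cite[Corollary~3.2]{fritz}.
\end{proof}

\noindent In $\Kl(\S)$ the tensor is the product of sheaves, and $\pair{\phi,\psi}(a)=\nabla(\phi(a),\psi(a))$.

\begin{proposition}\label{prop:det}
The deterministic morphisms of $\Kl(\S)$ are the morphisms $\eta\circ f$, and $f$ is unique. The category $\Kl(\S)$ is representable and positive.
\end{proposition}
\begin{proof}
Separation gives
\begin{equation}\label{eq:eta}
[\pi,x]=\eta(x_0)\iff x=x_0\cdot\pi ,
\end{equation}
so $\eta$ is injective. Every $\eta\circ f$ is deterministic. Conversely, let $m=[\pi,x]$ be a value of a deterministic morphism, and let $(p,q)$ be independent over $(\pi,\pi)$. Determinism says
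\[
[\pi p,(x\cdot p,x\cdot q)]=[\pi,(x,x)].
\]
Thus $x\cdot pk=x\cdot qk$ for some $k$, and so $x\cdot p=x\cdot q$. It follows that $m\cdot\pi=[q,x\cdot p]=\eta(x)$. Since $\eta$ is injective, $x$ is $\pi$-invariant. Hence $x=x_0\cdot\pi$ and $m=\eta(x_0)$. This proves the first claim, and representability follows with $PX=\M X$.

If $\phi(a)=[\pi,(x,y)]$ and the first marginal of $\phi$ is deterministic, then $x=x_0\cdot\pi$ by \eqref{eq:eta}. So $\phi(a)=\nabla(\eta(x_0),[\pi,y])$, which is positivity.
\end{proof}

\subsection{Construction of Conditionals}

\noindent Let $\Str(\S)$ be the full subcategory of $\Kl(\S)$ on the strong sheaves. It is a Markov category by Lemma~\ref{lem:generic}. Note that $\M Y(R)$ is nonempty as soon as $Y$ has an element, because any two objects are joined by a span by (S1) and (IP5).

\begin{proposition}\label{prop:cond}
$\Str(\S)$ has conditionals.
\end{proposition}
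\begin{proof}
Let $\phi:A\to\M(X\times Y)$, and fix bases of $A$ and $A\times X$. For a basis element $a$ of $A$, write
\[
\phi(a)=[\pi,(x,y)],\qquad (a\cdot\pi,x)=b_a\cdot e,
\]
with $b_a$ in the basis of $A\times X$. The first component of $b_a$ has the law of $a$. Hence $a\mapsto b_a$ is injective, and $b_a=(a\cdot r,x_0)$ for some $r$ and $x_0$. We have $x_0\cdot e=x$, and $re=\pi$ because $a$ is generic.

Define $c:A\times X\to\M Y$ by $c(b_a)=[e,y]$, with arbitrary values on the other basis elements. Such values exist: if $A\times X$ has an element, so does $A$, and therefore so does $Y$.

Now $(\pi_1\phi)(a)=[\pi,x]=[r,x_0]$. Therefore
\[
\pair{\id,\pi_1\phi}(a)=[r,b_a],\qquad \pair{\pi_2,c}(b_a)=[e,(x,y)].
\]
The Kleisli composite sends $a$ to $r_![e,(x,y)]=\phi(a)$. So it equals $\phi$, and $c$ is a conditional.
\end{proof}

\subsection{Recovering the Sample Spaces}

\noindent A state of $P$ in $\Kl(\S)$ is an element of $\M P(1)$, that is, a law of $P$. Write $s_a$ for the law of $a$. If $\phi(a)=[\pi,y]$, then
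\begin{equation}\label{eq:joint}
\pair{\id,\phi}s_a=s_{(a\cdot\pi,\,y)}.
\end{equation}
When $a$ is generic, the pairs $(a\cdot\pi,y)$ and $(a\cdot\pi',y')$ have the same law exactly if $[\pi,y]=[\pi',y']$. Thus
\begin{equation}\label{eq:as}
\phi=_{s_a}\psi\iff\phi(a)=\psi(a)\qquad(a\text{ generic}).
\end{equation}
A representable $\y X$ has exactly one state $s_X$.

\begin{proposition}\label{prop:recover}
The functor $J:\S\to\S(\Str(\S))$ given by $JX=(\y X,s_X)$ and $Jf=\eta\circ\y f$ is an equivalence which preserves and reflects independence.
\end{proposition}
\begin{proof}
Every morphism $\y X\to\y Y$ of $\Str(\S)$ preserves the state. By \eqref{eq:as}, almost sure equality of such morphisms is equality. So the channels $JX\to JY$ are the elements $[f,g]$ of $\M\y Y(X)$, and the maps are the deterministic ones. By Proposition~\ref{prop:det}, $J$ is full and faithful.

Consider a sample space $(P,s_a)$, where $a\in P(\Omega)$ belongs to a basis. Let $i:\y\Omega\to P$ be the inclusion of its summand. Define $j:P\to\M\y\Omega$ by $j(a)=\eta(\id)$, and arbitrarily on the rest of the basis. By \eqref{eq:as}, $i$ and $j$ are mutually inverse maps. So $J$ is essentially surjective.

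Equation \eqref{eq:joint} shows that $[f,g]^\dagger=[g,f]$. Given a commuting square $uf=vg$, let $(p_1,p_2)$ be the independent pullback of $(u,v)$. Then
\[
Jg\circ(Jf)^\dagger=[f,g],\qquad (Jv)^\dagger\circ Ju=[v,\id]\cdot u=[p_1,p_2].
\]
By Proposition~\ref{prop:bc}, the image square is independent if and only if $(f,g)$ and $(p_1,p_2)$ have the same law. The latter span is generic by Lemma~\ref{lem:basic}. By Lemma~\ref{lem:generic}, the condition thus says that $(f,g)$ factors through $(p_1,p_2)$. This holds exactly when $(f,g)$ is independent.
\end{proof}

\begin{proposition}\label{prop:dagger}
Let $\D$ be dilatory with a terminal object, and let $\S$ consist of its co-isometries. The assignment $[f,g]\mapsto gf^\dagger$ is an isomorphism onto $\D$ from the full subcategory of $\Str(\S)$ on the representables. It induces a dagger equivalence $\D\simeq\P(\Str(\S))$.
\end{proposition}
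\begin{proof}
The assignment is well defined because $kk^\dagger=\id$ for every $k$ in $\S$. It is bijective because each morphism has a dilator, through which all its dilations factor. It preserves identities and daggers. The composite $[f',g']\circ[f,g]$ is $[fp,g'q]$, where $(p,q)$ is independent over $(g,f')$. This is sent to $g'qp^\dagger f^\dagger=g'f'^\dagger gf^\dagger$, as required. Finally, every probability space is isomorphic to some $JX$ by an invertible map, and invertible co-isometries are unitary.
\end{proof}

\noindent Propositions~\ref{prop:cond} and~\ref{prop:recover} prove (d)$\Rightarrow$(a). Propositions~\ref{prop:bc} and~\ref{prop:dagger} give the statement on dagger categories. This completes the proof of Theorem~\ref{thm:main}.

\section{Random Elements and the Embedding Conjecture}\label{sec:embed}

\noindent Proposition~\ref{prop:monad} confirms the first part of Stein's conjecture. We turn to the second, which asserts that $\C$ embeds into $\Kl(\S(\C))$.

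\begin{example}[The conjecture fails]\label{ex:false}
Let $\C$ consist of finite pointed sets and stochastic matrices with $f(*|*)=1$. It inherits a Markov structure from $\finstoch$. It also inherits conditionals, since a conditional is forced to take the value $\delta_*$ at $(*,*)$.

The only state of each object is $\delta_*$. So every sample space is terminal, and $\Kl(\S(\C))$ is equivalent to the cartesian category $\mathbf{Set}$. Let $f$ send some point other than $*$ to a fair coin. Then $\cpy\circ f$ and $\pair{f,f}$ are distinct and have the same marginals. Every strong monoidal functor to $\mathbf{Set}$ identifies them, so none is faithful.
\end{example}

\subsection{The Random Element Functor}

\noindent The sheaf of random elements \cite{stein} is
\[
\rv(V)=\coprod_{p:I\to V}\y(V,p).
\]
Its elements at $\Omega$ are the almost surely deterministic morphisms $\Omega\to V$, up to almost sure equality. It is strong, and pairing gives $\rv(V)\times\rv(W)\cong\rv(V\otimes W)$. Stein defined $\rv$ on deterministic morphisms, and we extend it to all of $\C$.

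\begin{proposition}\label{prop:re}
If $\C$ has Bayesian inverses, then $\rv$ extends to a Markov functor $\C\to\Str(\S(\C))$. Under the bijection
\begin{equation}\label{eq:hom}
\mathrm{Hom}(\rv(V),\rv(W))\cong\prod_{p:I\to V}\C(V,W)/{=_p}
\end{equation}
the morphism $\rv(f)$ is the family of classes of $f$.
\end{proposition}
\begin{proof}
By its definition, $\M$ preserves presheaf coproducts. So by Proposition~\ref{prop:dagger}, the assignment $[\pi,x]\mapsto x\pi^\dagger$ identifies $\M\rv(V)(\Omega)$ with the set of \emph{all} morphisms $\Omega\to V$ up to almost sure equality. The Yoneda lemma now gives \eqref{eq:hom}. Under this identification,
\[
\eta(x)=x,\qquad m\cdot h=mh,\qquad h_!m=mh^\dagger .
\]
For every map $\pi$ we have $\pair{a,n\pi}\pi^\dagger=\pair{a\pi^\dagger,n}$ almost surely, by \eqref{eq:frob} in Section~\ref{app:proofs}. This yields $\st(x,n)=\pair{x,n}$, and then $\nabla(m,n)=\pair{m,n}$ by \eqref{eq:nabla}.

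Define $\rv(f)(x)=fx$, which is natural in $\Omega$. If $fx=y\pi^\dagger$ with $y,\pi$ maps, then $\rv(g)\circ\rv(f)$ sends $x$ to $gy\pi^\dagger=gfx$. So $\rv$ is a functor. It respects tensors because $\pair{fx,gy}=(f\otimes g)\pair{x,y}$. On deterministic morphisms it is a product-preserving functor followed by $\eta$. It therefore preserves the coherence isomorphisms and copying.
\end{proof}

\subsection{Criteria for Embedding}

\noindent Say that $\C$ is \emph{separated by states} if $f=g$ whenever $f=_pg$ for all states $p$. Call an object $W$ \emph{null} if any two parallel morphisms out of $W$ are equal.

We also use the parametric Markov category $\C_W$ of \cite{rep}. It has the objects of $\C$, and its morphisms $X\to Y$ are the morphisms $W\otimes X\to Y$ of $\C$, composed by copying $W$. A conditional in $\C$ is also one in $\C_W$. Discarding $W$ gives a Markov functor $\C\to\C_W$.

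\begin{theorem}\label{thm:embed}
Let $\C$ have conditionals.
\begin{enumerate}
\item $\rv:\C\to\Kl(\S(\C))$ is an embedding if and only if $\C$ is separated by states.
\item $\C$ embeds into $\Kl(\S)$ for some sample category $\S$ if and only if the projection $W\otimes X\to X$ is epic for every $X$ and every non-null $W$.
\item $\C$ always embeds into $\prod_W\Kl(\S(\C_W))$, which is positive and representable.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from \eqref{eq:hom}.

For (3), let $f\ne g:X\to Y$. The identity of $X$ defines a state $\xi$ of $X$ in $\C_X$, and $f\xi\neq g\xi$ there. So $\C\to\C_X\to\Kl(\S(\C_X))$ distinguishes $f$ from $g$. Positivity and representability hold in each factor by Proposition~\ref{prop:det}.

For (2), let $F$ be an embedding and let $W$ be non-null. The sheaf $FW$ is nonempty, since the empty sheaf is null. So $FW$ has a state, and the image of $W\otimes X\to X$ is split epic. Faithful functors reflect epimorphisms, so the condition is necessary.

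Conversely, assume the condition. For a finite set $E$ of non-null objects, let $W_E$ be their tensor product. For $E\subseteq E'$, the projection $W_{E'}\to W_E$ induces a Markov functor $\C_{W_E}\to\C_{W_{E'}}$. It is the identity on objects, and it is faithful by assumption. The directed union $\C_\infty$ is a Markov category with conditionals. If $f\ne g:X\to Y$ in $\C$, then $X$ is non-null, and the state $\xi$ above separates $f$ from $g$ in $\C_\infty$. Hence $\C\to\C_\infty\to\Kl(\S(\C_\infty))$ is an embedding.
\end{proof}

\begin{example}
The five running examples of \cite{stein} are separated by states. For $\mathbf{StrongName}$ use orbits, and for $\finstoch$, $\borelstoch$, $\mathbf{Gauss}$ and $\mathbf{SetMulti}$ use points. The conjecture therefore holds for all of them. On the other hand, $\finstoch\times\finstoch$ embeds into no $\Kl(\S)$ at all: take $W=(1,\emptyset)$ and $X=(1,1)$ in (2).
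\end{example}

\subsection{The Loss of Conditionals}

\noindent The failure of conditionals for nominal sets \cite{thesis} is an instance of a general fact.

\begin{theorem}\label{thm:never}
For a sample category $\S$, the Markov category $\Kl(\S)$ has conditionals if and only if every object of $\S$ is terminal. Otherwise it does not even have Bayesian inverses.
\end{theorem}
\begin{proof}
If all objects are terminal, then $\Kl(\S)\simeq\mathbf{Set}$, which has conditionals. Suppose that $X$ is not terminal. Let $p,q:\Omega\to X$ be the independent pullback of $X\to1\leftarrow X$. By (IP2) there is an involution $\sigma$ of $\Omega$ with $p\sigma=q$ and $q\sigma=p$. We have $\sigma\ne\id$ by Lemma~\ref{lem:basic}(3).

The presheaf quotient of $\y\Omega$ by $\sigma$ is separated, because all morphisms are epic. It therefore embeds into its sheafification $A$. The class $c\in A(\Omega)$ of the identity satisfies
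\[
c\cdot k=c\cdot k'\iff k\in\{k',\sigma k'\}.
\]
Suppose that the quotient morphism $\y\Omega\to A$ has a Bayesian inverse $\psi$ with respect to $s_\Omega$, and write $\psi(c)=[\pi,w]$. By \eqref{eq:joint}, the pairs $(c\cdot\pi,w)$ and $(c,\id)$ have the same law. Separation gives $c\cdot\pi=c\cdot w$, so $w=\theta\pi$ with $\theta\in\{\id,\sigma\}$. Thus $\psi(c)=\eta(\theta)$. Since $c\cdot\sigma=c$, naturality of $\psi$ gives $\theta\sigma=\theta$. This contradicts $\sigma\ne\id$.
\end{proof}

\noindent One might hope to keep conditionals by choosing a different representable target. This is impossible in general: ``positive'' in Theorem~\ref{thm:embed}(3) cannot be strengthened even to ``causal''.

\begin{theorem}\label{thm:nogo}
There is a Markov category with conditionals, separated by states, which embeds into no causal representable Markov category.
\end{theorem}
\begin{proof}
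Let $R$ be the commutative semiring on $0<\varepsilon<1$ with addition $\max$ and with $\varepsilon^2=0$. Finite sets and $R$-valued matrices with $\max_yf(y|x)=1$ form a Markov category $\C_R$ \cite[Example~3.3]{rep}. It has conditionals. To obtain one, put $c(y|a,x)=1$ if $f(x,y|a)$ equals the marginal $f(x|a)$, and $c(y|a,x)=f(x,y|a)$ otherwise.

Consider a three-point sample space $\Omega$ with maps $n,n':\Omega\to N$ and $x:\Omega\to X$ given by the table
\[
\begin{array}{c|ccc}
\text{weight}&1&1&\varepsilon\\\hline
n&0&1&0\\
n'&0&1&1\\
x&0&0&1
\end{array}
\]
Here $N$ and $X$ have underlying set $\{0,1\}$, with weights $(1,1)$ and $(1,\varepsilon)$ respectively. The channels $\phi=xn^\dagger$ and $\psi=xn'^\dagger$ are
\begin{align*}
\phi(-|0)&=(1,\varepsilon),&\phi(-|1)&=(1,0),\\
\psi(-|0)&=(1,0),&\psi(-|1)&=(1,\varepsilon).
\end{align*}
They are distinct in $\P(\C_R)$. The maps $n,n'$ differ only at the point of weight $\varepsilon$, and $\varepsilon(1,\varepsilon)=\varepsilon(1,0)$. So in $\P(\C_R)$ we have
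\begin{equation}\label{eq:same}
\phi n=\phi n',\qquad\psi n=\psi n'.
\end{equation}

Let $\C=\Str(\S(\C_R))$. It has conditionals, and it is separated by states by \eqref{eq:as}. By Proposition~\ref{prop:dagger}, it contains $\P(\C_R)$ as a full subcategory. Thus \eqref{eq:same} holds strictly in $\C$, the morphisms $n,n'$ are deterministic, and $\phi\neq_{s_N}\psi$. By \eqref{eq:joint},
\begin{equation}\label{eq:two}
\pair{\id,\phi}s_N=\pair{n,x}s_\Omega,\qquad\pair{\id,\psi}s_N=\pair{n',x}s_\Omega .
\end{equation}

Now apply any Markov functor into a causal representable Markov category, keeping the same names. Put $z=\pair{\phi^\sharp,\psi^\sharp}$, $\alpha=\samp\circ\pi_1$ and $\beta=\samp\circ\pi_2$. Then $z$ is deterministic, $\alpha z=\phi$ and $\beta z=\psi$. By \eqref{eq:same} and uniqueness of $(-)^\sharp$, we have $zn=zn'$. Using \eqref{eq:two},
\begin{align*}
\pair{\id,\alpha}zs_N&=\pair{z,\phi}s_N=\pair{zn,x}s_\Omega\\
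&=\pair{zn',x}s_\Omega=\pair{z,\psi}s_N=\pair{\id,\beta}zs_N .
\end{align*}
So $\alpha=_{zs_N}\beta$, and \eqref{eq:causal} gives $\phi=_{s_N}\psi$ in the target. The functor is therefore not faithful.
\end{proof}

\noindent In particular, $\Kl(\S(\C_R))$ is positive but not causal.

\section{Conclusion and Future Work}

\noindent Simpson's axioms, together with (S1)--(S3), describe exactly the sample spaces of Markov categories with conditionals. The strong sheaves provide a canonical Markov category realizing them. When one starts from $\C$, formula \eqref{eq:hom} shows what the round trip does: it remembers a morphism only up to almost sure equality under each state, and it adds morphisms that depend on the law of their input.

Two questions remain open here. We have not characterized the sample categories for which $\Kl(\S)$ is causal. Nor have we determined which of the more general independence structures of \cite{dkr} can be embedded into a sample category.

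\begin{thebibliography}{99}
\bibitem{dagger} M. Di Meglio, C. Heunen, J.-S. P. Lemay, P. Perrone and D. Stein. Dagger categories of relations. arXiv:2508.01146, 2025.
\bibitem{dkr} M. Di Meglio, M. Kamsma and J. Rosick\'y. Connecting independence in model theory and dagger category theory. arXiv:2612.26758, 2026.
\bibitem{fremlin} D. H. Fremlin. \emph{Measure Theory}, Volume 4, Section 458. Torres Fremlin.
\bibitem{fritz} T. Fritz. A synthetic approach to Markov kernels, conditional independence and theorems on sufficient statistics. \emph{Adv. Math.} 370:107239, 2020.
\bibitem{dilations} T. Fritz, T. Gonda, N. G. Houghton-Larsen, A. Lorenzin, P. Perrone and D. Stein. Dilations and information flow axioms in categorical probability. arXiv:2211.02507.
\bibitem{rep} T. Fritz, T. Gonda, P. Perrone and E. F. Rischel. Representable Markov categories and comparison of statistical experiments in categorical probability. arXiv:2010.07416.
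\bibitem{fr} T. Fritz and E. F. Rischel. Infinite products and zero-one laws in categorical probability. \emph{Compositionality} 2:3, 2020.
\bibitem{ho} S. H. Ho, N. Wu and A. Raad. Sheaf semantics of probabilistic programs. arXiv:2611.30692, 2026.
\bibitem{li} J. M. Li, R. Doenges and P. H. Azevedo de Amorim. Fibered separation logic: weakest preconditions, universal constructions, and local independence. arXiv:2611.08685, 2026.
\bibitem{clock} O. Lynch, D. J. Myers, E. F. Rischel and S. Staton. Clock systems for stochastic and non-deterministic categorical systems theories. arXiv:2603.29573, 2026.
\bibitem{ms} S. Moss and S. Staton. A causal Markov category with Kolmogorov products. arXiv:2512.24417.
\bibitem{nss} A. Nica, D. Shlyakhtenko and R. Speicher. A characterization of freeness by a factorization property of R-transform. arXiv:math/0101146, 2001.
\bibitem{simpson17} A. Simpson. Probability sheaves and the Giry monad. \emph{CALCO 2017}, LIPIcs 72, 1:1--1:6.
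\bibitem{simpson} A. Simpson. Equivalence and conditional independence in atomic sheaf logic. \emph{J. ACM}, 2026. arXiv:2405.11073.
\bibitem{thesis} D. Stein. \emph{Structural Foundations for Probabilistic Programming Languages}. PhD thesis, University of Oxford, 2021.
\bibitem{stein} D. Stein. Random variables, conditional independence and categories of abstract sample spaces. arXiv:2503.02477, 2025.
\bibitem{vdn} D. Voiculescu, K. Dykema and A. Nica. \emph{Free Random Variables}. AMS, 1992.
\end{thebibliography}

\section{Appendix: Proofs}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:bc}]
Write $L_\Omega(a_1,\dots,a_n)$ for $\pair{a_1,\dots,a_n}p_\Omega$, and $=_\Omega$ for almost sure equality. In any Markov category, $=_\Omega$ is preserved by pairing and postcomposition, and almost surely equal entries of $L_\Omega$ may be exchanged. For a state-preserving $\phi:\Omega\to X$, and for an almost surely deterministic $f$, the definitions give
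\begin{align}
L_\Omega(a\phi,b)&=L_X(a,b\phi^\dagger),\label{eq:B}\\
\pair{a,b}f&=_\Omega\pair{af,bf}.\label{eq:D}
\end{align}

\emph{Dagger structure.} By \eqref{eq:B} with $b=\id$, the relation $a=_Xa'$ implies $a\phi=_\Omega a'\phi$. So $\P(\C)$ is a category. The defining equation of $\phi^\dagger$ shows that it preserves states, is unique as a channel, and satisfies $\phi^{\dagger\dagger}=\phi$. For $\psi:X\to Y$,
\[
L_\Omega(\psi\phi,\id)=L_X(\psi,\phi^\dagger)=L_Y(\id,\phi^\dagger\psi^\dagger),
\]
so $(\psi\phi)^\dagger=\phi^\dagger\psi^\dagger$. The space $(I,\id)$ is terminal.

\emph{Co-isometries.} For a channel $f:\Omega\to X$ we have $L_X(\id,ff^\dagger)=L_\Omega(f,f)$. So $f$ is a co-isometry if and only if $L_\Omega(f,f)=\cpy\circ p_X$. This holds for every map.

Conversely, if it holds, then $\pair{f,f}$ is a channel into $D=(X\otimes X,\cpy\circ p_X)$. The map $\cpy:X\to D$ is split epic and has the left inverse $\pi_1$, so it is invertible. Hence $\pair{f,f}=\cpy\circ\pi_1\pair{f,f}=\cpy\circ f$ in $\P(\C)$, and $f$ is a map.

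\emph{Dilators.} By \eqref{eq:B}, a span of maps $(f,g)$ is a dilation of $\phi:X\to Y$ if and only if $L_\Omega(f,g)=L_X(\id,\phi)$. So the projections from $(X\otimes Y,L_X(\id,\phi))$ form a dilation, and any other dilation factors through it by the map $\pair{f,g}$. The factorization is unique, since a map $h$ into this space equals $\pair{\pi_1h,\pi_2h}$ by \eqref{eq:D}.

\emph{Independence} (compare \cite{stein} and \cite[Lemma~A.1]{clock}). If $\phi,\psi$ witness independence of a square, then marginalizing gives $\phi=_Zu^\dagger$ and $\psi=_Zv^\dagger$. By \eqref{eq:B} and \eqref{eq:D},
\begin{align*}
L_\Omega(f,uf,g)&=L_X(\id,u,gf^\dagger),\\
L_Z(u^\dagger,\id,v^\dagger)&=L_X(\id,u,v^\dagger u).
\end{align*}
These states agree if and only if $gf^\dagger=_Xv^\dagger u$.
\end{proof}

\noindent The same two rules show that, for a map $\pi:\Gamma\to\Omega$,
\begin{equation}\label{eq:frob}
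\begin{split}
L_\Omega(\id,\pair{a,n\pi}\pi^\dagger)&=L_\Gamma(\pi,a,n\pi)\\
&=L_\Omega(\id,a\pi^\dagger,n).
\end{split}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:cd}]
Axiom (IP1) is the equation $uff^\dagger=u$, and (IP2) follows by taking daggers. For (IP3),
\[
g(f'f)^\dagger=v^\dagger uf'^\dagger=(v'v)^\dagger u'.
\]
A morphism to the terminal object is automatically a co-isometry, which gives (S1). Every span $(f,g)$ factors through the dilator of $gf^\dagger$. Dilators are jointly monic among co-isometries by their uniqueness property. This gives (S2).

For (IP5), let $(r_1,r_2)$ be a dilator of $v^\dagger u$. It suffices to show that $ur_1=vr_2$. Since $vr_2(ur_1)^\dagger=vv^\dagger uu^\dagger=\id$, the span $(ur_1,vr_2)$ factors through a dilator $(d_1,d_2)$ of the identity. So does $(\id,\id)$, by a co-isometry, which is epic. Hence $d_1=d_2$, and $ur_1=vr_2$.

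For (S3), let $(f,g)$ be independent over $(u,v)$, and let $i,j$ be co-isometries with $if=jg$. Put $k=iu^\dagger$. Then $kv=ifg^\dagger=j$. Also $kuf=kvg=if$, so $ku=i$. Finally $kk^\dagger=kuu^\dagger k^\dagger=\id$, and $k$ is unique because $u$ is epic.
\end{proof}

\section{Appendix: Von Neumann Algebras}\label{app:vn}

\begin{proof}[Proof of Theorem~\ref{thm:vn}]
\emph{The axioms.} We check that $\K^\op$ is a sample category. Axioms (IP1) and (IP2) are immediate. In both cases, independence of $A$ and $B$ over $C$ implies $E_B(a)=E_C(a)$ for $a\in A$. Hence $A\cap B=C$, which is (S3).

In $\mathbf{cvN}$ that equation is equivalent to independence, and (IP3) follows from it. In $\mathbf{vN}$, (IP3) is the transitivity of freeness: if $A$ is free from $B$ over $C$, and the algebra generated by $A$ and $B$ is free from $B'\supseteq B$ over $B$, then $A$ is free from $B'$ over $C$ \cite[Proposition~2.7]{nss}.

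Independent amalgams exist, namely the amalgamated free product \cite{vdn} and the relative product \cite{fremlin}. Independence determines the trace on the $*$-algebra generated by $A$ and $B$. So the amalgam they generate embeds uniquely into any other independent one, which is (IP5). The scalars give (S1), and generated subalgebras give (S2).

Let $\C_\K$ be the full subcategory of $\Str(\K^\op)$ on the sheaves with a small basis. An element of $\prod_j\y A_j$ is a family of embeddings $A_j\to D$. It becomes generic when $D$ is replaced by the subalgebra that the images generate. So the laws of $\prod_j\y A_j$ are the isomorphism classes of algebras generated by such a family. For a small family they form a small set. Therefore the objects of $\C_\K$ are closed under small products of sheaves, and $\C_\K$ is locally small. By Propositions~\ref{prop:cond} and~\ref{prop:recover}, it has conditionals and $\S(\C_\K)\simeq\K^\op$.

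\emph{Kolmogorov products.} A compatible family of laws of the finite subproducts of $\prod_j\y A_j$ gives a directed system of tracial algebras. The GNS completion of its union defines a law of the whole product which extends the family. The extension is unique, because the trace on the dense union is prescribed. A law of a product of strong sheaves consists of a summand of each factor and a law of the product of those summands. So the same unique extension property holds for strong sheaves.

Now a morphism $T\to Y\otimes\prod_jP_j$ consists of one law of $\y\Omega\times Y\times\prod_jP_j$ for each basis element in each $T(\Omega)$. Hence $Y\otimes\prod_jP_j$ is the limit of its finite marginals. The projections are deterministic by Proposition~\ref{prop:det}.

\emph{Representability.} Let $\K=\mathbf{cvN}$. By Proposition~\ref{prop:det} it suffices to show that $\M P$ lies in $\C_\K$ whenever $P$ does. As $\M$ preserves coproducts, we may take $P=\y A$.

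An element $m\in\M\y A(D)$ is represented by embeddings of $D$ and $A$ into a common algebra. Let $T_m:A\to D$ be the restriction of $E_D$. This operator determines $m$, since $\tau(ad)=\tau(T_m(a)d)$ and the products $ad$ span a dense $*$-subalgebra of the algebra they generate. For an embedding $h:D\to D'$, conditional independence gives $T_{m\cdot h}=h\circ T_m$.

Let $D_0$ be generated by the range of $T_m$, with inclusion $h:D_0\to D$, and put $m_0=h_!m$. Then $T_{m_0}=E_{D_0}T_m=T_m$, so $m=m_0\cdot h$. The element $m_0$ is generic, because embeddings that agree on the range of $T_m$ agree on $D_0$. Since $D_0$ has at most $|A|$ generators, $\M\y A$ is strong with a small basis.

For almost sure compatibility, let $\theta:T\to P$. We claim that $\phi=_\theta\psi$ if and only if $\phi(a)=\psi(a)$ for each basis element $a$ that occurs in a value $\theta(t)=[\rho,a\cdot e]$. Sufficiency holds because $\pair{\id,\phi}\theta$ at $t$ depends on $\phi$ only through $\phi(a)$. For necessity, precompose with $s_t$ and use $\theta s_t=s_a$ and \eqref{eq:as}. The claim gives compatibility, since $\phi^\sharp(a)=\eta(\phi(a))$.

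\emph{Borel probability.} By the classical duality for standard probability spaces, $L^\infty$ identifies $\S(\borelstoch)$ with the full subcategory of $\mathbf{cvN}^\op$ on the algebras with separable predual, with the same independent squares. Finitely many such algebras generate another one. So the laws of finite tuples, and with them Kleisli composition and tensor, are the same in both categories. Thus $\Str(\S(\borelstoch))$ embeds into $\C_{\mathbf{cvN}}$. Composing with $\rv$, which is faithful by Theorem~\ref{thm:embed}(1), embeds $\borelstoch$.
\end{proof}

\end{document}
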